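# Quasilinear and Saturated Action Diffusion in Nearly Integrable Hamiltonian Systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Quasilinear action diffusion can be derived from Hamilton's equations by perturbation theory, but the derivation does not say how long it holds or what replaces it. We answer both questions for analytic, periodic or Diophantine quasi-periodic perturbations of size $\epsilon$ of a convex integrable system with any number of degrees of freedom. First, we bound the error of the quasilinear increments at short times. We then determine the distribution of the action increments, as an explicit sum over all resonances, up to times exponentially long in a power of $1/\epsilon$. From it we derive a law of Fick's type for the angle-averaged distribution function. The law is quasilinear for $1\ll t\ll\epsilon^{-1/2}$ and saturates at order $\epsilon^{3/2}$ afterwards. Last, we compute the saturation level and show that the increments have a truncated Cauchy tail.

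## 1. Introduction

A weak wave hardly disturbs a particle unless the two are in resonance. The quasilinear theory of the early 1960s turned this observation into a diffusion equation, and Kaufman (1972) cast it in action-angle variables. O'Neil (1965) had meanwhile seen that a single coherent wave behaves differently at late times. It traps the resonant particles, their oscillations drift out of phase, and the net exchange of energy stops.

Vlahos, Isliker, Kominis & Hizanidis (2008, Sec. 7), following Kominis (2008), derived the quasilinear equation for a general nearly integrable system without assuming chaos or loss of memory. Their expansion is formal, and it is made over a fixed time interval. A general perturbation has a dense web of resonances, which cross and overlap however small $\epsilon$ is. Neither the expansion nor the single-wave picture therefore settles what an ensemble does at long times.

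Here we prove one formula that covers the quasilinear stage, the trapping stage and the saturated stage. Theorem 1 gives the distribution of the action increments, including all moments of order two and higher. Theorem 2 gives the evolution of the distribution function, with an error that is small relative to the size of the effect in every stage. As in the quasilinear derivation, the initial angles are uniformly distributed and nothing statistical is assumed about the later motion.

The article is organized as follows. Sec. 2 sets up the problem and treats short times. Sec. 3 controls the motion in the resonance web. Sec. 4 derives the distribution of increments, and Sec. 5 the law of Fick's type. Sec. 6 contains applications, Sec. 7 compares the results with other approaches, and Sec. 8 concludes.

## 2. Action Diffusion at Short Times

### 2.1 A Single Wave

For orientation, take $H=J^2/2-\epsilon\cos(\theta-t)$. The substitution $J=1+\sqrt\epsilon I$, $q=\theta-t$, $\tau=\sqrt\epsilon\,t$ gives a pendulum with no small parameter. A fraction of order $\sqrt\epsilon$ of the particles is thus displaced by about $\sqrt\epsilon$, which suggests a mean square displacement of order $\epsilon^{3/2}$. The quasilinear value $\epsilon^2t$ reaches this level at $t\sim\epsilon^{-1/2}$. We shall prove that these scales govern the general case.

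### 2.2 Formal Description of the Problem

We consider

$$H=H_0(J)+\epsilon H_1(J,\theta,\varphi),\qquad \varphi=\varphi_0+\nu t, \tag{1}$$

with $\theta\in\mathbb T^N$, $\varphi\in\mathbb T^d$, and $J$ in a bounded open convex set $U\subset\mathbb R^N$. We make three assumptions.

1. $H_0$ and $H_1$ are real analytic up to and slightly beyond the boundary of $U$.
2. The Hessian $H_0''$ is positive definite on $\overline U$.
3. For some $\gamma>0$ and $\zeta\ge0$,

$$|l\cdot\nu|\ge\gamma|l|^{-\zeta}\qquad\text{for all } l\in\mathbb Z^d\setminus\{0\}. \tag{2}$$

Periodic and autonomous perturbations are included, with $d=1$ and $\nu\neq0$.

Put $n=N+d$, $Q=(\theta,\varphi)$ and $\omega=\nabla H_0$. We write

$$H_1=\sum_{m=(k,l)}a_m(J)e^{im\cdot Q},\qquad y_m(J)=k\cdot\omega(J)+l\cdot\nu .$$

We fix $s>0$ such that $\sum_m\sup|a_m|e^{s|m|}<\infty$, the supremum being over a complex neighbourhood of $\overline U$. Norms of vectors are Euclidean.

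The map $\omega$ is a diffeomorphism with Jacobian bounded below, which has two consequences.

- **(a)** For $k\ne0$, the image of Lebesgue measure under $y_m/|k|$ has a density bounded independently of $m$.
- **(b)** If $k,k'$ are linearly independent, the set $\{|y_m|<\alpha,\ |y_{m'}|<\beta\}$ has volume at most $C\alpha\beta$, because $|k\wedge k'|\ge1$.

All weights and test functions are supported in the interior of a fixed compact set $B\subset U$. We let $dz=dJ\,d\theta/(2\pi)^N$ on $B\times\mathbb T^N$, with $L^2$ norm $\|\cdot\|$. The action at time $t$ is $J_t$, and $\Delta J=J_t-J$. Constants $c,C>0$ may change from line to line and do not depend on $\epsilon$, $t$ or $\varphi_0$.

For an initial density $f_0(J)$, the angle-averaged distribution $f$ is defined by

$$\int\psi(J)f(J,t)\,dJ=\int\psi(J_t)f_0(J)\,dz \tag{3}$$

for all test functions $\psi$. Vlahos et al. (2008) obtain their diffusion equation from the second-order formula

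$$f(J,t)\simeq f_0+\frac{\epsilon^2}{2}\nabla\cdot\big(\langle\Delta_1J\,\Delta_1J\rangle_\theta\cdot\nabla f_0\big), \tag{4}$$

where $\epsilon\Delta_1J$ is the first-order increment.

### 2.3 The Quasilinear Increments and Their Error

Integration along the unperturbed orbit gives

$$\Delta_1J=-i\sum_m k\,a_m(J)\,e^{im\cdot Q_0}\,e_t(y_m),\qquad e_t(y)=\frac{e^{iyt}-1}{iy}. \tag{5}$$

Since $\int|e_t|^2dy=2\pi t$, property (a) gives $\|\Delta_1J\|\le C\sqrt t$.

The true angle differs from $\theta+\omega t$ by at most $C\int_0^t|\Delta J|\,dt'+C\epsilon t$. We insert this in $\dot J=-\epsilon\,\partial_\theta H_1$ and use Minkowski's inequality. For $t\ge1$ the result is

$$\|\Delta J-\epsilon\Delta_1J\|\le C\epsilon t^2\sup_{t'\le t}\|\Delta J(t')\|+C\epsilon^2t^2 .$$

When $\epsilon t^2$ is small the supremum can be absorbed, so that

$$\|\Delta J\|\le C\epsilon\sqrt t,\qquad \|\Delta J-\epsilon\Delta_1J\|\le C\epsilon^2t^{5/2}\qquad(1\le t\le c\epsilon^{-1/2}). \tag{6}$$

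Now let $W(J)$ be a continuous matrix weight, and write $W:D=\sum W_{ij}D_{ij}$. Averaging $\Delta_1J\,\Delta_1J$ over $\theta$ leaves only pairs of modes with the same $k$. Each pair contributes at most $Ct|k|^2e^{-s(|m|+|m'|)}$ to the integral against $W$.

If $l\ne l'$, the arguments $y_m$ and $y_{m'}$ differ by a non-zero constant. One factor $e_t$ is then bounded at each $J$, and the pair contributes only $O(\sqrt t)$. If $l=l'$, we use $|e_t(y)|^2/t\to2\pi\delta(y)$.

Dominated convergence and Eq. (6) give, in the same range of times,

$$\frac12\int W:\Delta J\Delta J\,dz=\epsilon^2t\Big(\int W:D_{\rm ql}\,dJ+o_t(1)\Big)+O(\epsilon^3t^3). \tag{7}$$

Here $o_t(1)\to0$ as $t\to\infty$, independently of $\epsilon$, and

$$D_{\rm ql}=\pi\sum_{k\ne0,\ l}kk^T|a_m|^2\,\delta(y_m) \tag{8}$$

is the usual quasilinear tensor.

## 3. Motion in the Resonance Web

We introduce actions $E$ conjugate to $\varphi$ and put $P=(J,E)$. The motion is then generated by the conserved Hamiltonian $h(P)+\epsilon H_1$, where $h=H_0(J)+\nu\cdot E$. The initial value of $E$ has no effect on $J_t$.

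We fix an exponent $p\ge2$ and set

$$K=\epsilon^{-\kappa},\qquad T=e^{\sqrt K}.$$

The symbol $K^{O(1)}$ denotes a power whose exponent depends only on $N,d,\zeta,p$. Finitely many such powers occur, and $\kappa>0$ is chosen so small that $\sqrt\epsilon K^{O(1)}\to0$ for all of them.

A quantity is called *negligible* if it is $O(e^{-cK})$. It stays negligible when multiplied by powers of $T$ or $1/\epsilon$. Throughout, $\epsilon$ is small and $|t|\le T$.

Secs. 3.1 and 3.2 are versions of known results of Nekhoroshev theory (Pöschel 1993; Bounemoura 2016). We derive them in the form needed later.

### 3.1 The Resonant Normal Form

Let $P_0=(J_0,E_0)$ with $J_0\in B$, and let $\Lambda$ be a subspace of $\mathbb R^n$. Suppose that

$$|y_m(J_0)|\ge\beta\quad\text{for all integer } m\notin\Lambda,\ |m|\le K,\qquad\text{where } \sqrt\epsilon K^2\le\beta\le1 .$$

On the complex ball of radius $r=c\beta/K$ about $P_0$, these divisors remain at least $\beta/2$ in modulus. We use the norm $|u|_{r,s}=\sum_m\sup|u_m|e^{s|m|}$, and let $\Pi_\Lambda$ select the harmonics in $\Lambda$.

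We perform $\lfloor sK/4\rfloor$ averaging steps. Each reduces $r$ by the same amount $r_1\asymp\beta/K^2$, with total loss $r/2$, and reduces $s$ by $s_1=2/K$.

Before a step the Hamiltonian is $h+\epsilon g+\epsilon R$, starting from $g=0$ and $R=H_1$. Split

$$R=\Pi_\Lambda R+R_{\le K}+R_{>K},$$

and solve $\{h,\chi\}=-\epsilon R_{\le K}$. Then $|\chi|\le2\epsilon|R|/\beta$. On the reduced domain, Cauchy's estimates give

$$|\mathrm{ad}_\chi^ju|\le j!\,\big(C|\chi|/r_1s_1\big)^j|u| .$$

The time-one flow of $\chi$ therefore replaces $g$ by $g+\Pi_\Lambda R$ and $R$ by $R_{>K}+R'$, where

$$|R'|\le C\epsilon K^3\beta^{-2}|R|\le C|R|/K .$$

On the reduced domain $|R_{>K}|\le e^{-2}|R|$, so each step at least halves $|R|$. Only the terms $R'$ add to $g$ after the first step. The flow moves $P$ by at most $C|\chi|/s_1$ and $Q$ by at most $C|\chi|/r_1$.

Summing the geometric series, we obtain analytic canonical coordinates $(P',Q')$, valid for $|P-P_0|<r/4$ and $|\mathrm{Im}\,Q|<s/4$. In them the Hamiltonian is

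$$h(P')+\epsilon g(P',Q')+\text{negligible},\qquad g=\Pi_\Lambda g, \tag{9}$$

and

$$|g-\Pi_\Lambda H_1|\le\frac{C\epsilon K^3}{\beta^2},\qquad|P'-P|\le\frac{C\epsilon K}{\beta},\qquad|Q'-Q|\le\frac{C\epsilon K^2}{\beta^2}. \tag{10}$$

As long as an orbit stays in this domain, $P'_t-P'_0$ lies in $\Lambda$ up to a negligible error.

### 3.2 Confinement of the Actions

We first note an arithmetic fact.

**(c)** If $m_1,\dots,m_e$ are linearly independent, $|m_i|\le K$, and $|y_{m_i}(J)|\le\sqrt\epsilon K^{O(1)}$ at some $J$, then $k_1,\dots,k_e$ are linearly independent.

Indeed, otherwise Cramer's rule gives an integer relation among the $k_i$ with coefficients at most $K^N$. The same combination of the $m_i$ is a vector $(0,l)\ne0$ with $|l|\le K^{O(1)}$ and $|l\cdot\nu|\le\sqrt\epsilon K^{O(1)}$. This contradicts Eq. (2).

Now fix $J_0\in B$. For $j=0,\dots,N+1$, put $\beta_j=\sqrt\epsilon K^{2+j(2N+1)}$, and let $\Lambda_j$ be spanned by the $m$ with $|m|\le K$ and $|y_m(J_0)|<\beta_j$. These spaces increase with $j$ and have dimension at most $N$, by (c). Hence $\Lambda_j=\Lambda_{j+1}$ for some $j\le N$. We apply the normal form with this $\Lambda$ and $\beta=\beta_{j+1}$, so that $r=cK^{2N}\beta_j$.

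Expand $v=(v_J,v_E)\in\Lambda$ in a basis chosen among the spanning vectors. By (c) and Cramer's rule, its coefficients are at most $K^{N-1}|v_J|$. Thus

$$|v|\le CK^N|v_J|,\qquad|\nabla h(P_0)\cdot v|\le CK^{N-1}\beta_j|v_J| .$$

While the orbit is in the domain, $P'_t-P'_0=v+\text{negligible}$ with $v\in\Lambda$. Conservation of energy gives $h(P_0'+v)-h(P_0')=O(\epsilon)$. By convexity and Eq. (10),

$$c|v_J|^2\le CK^{N-1}\beta_j|v_J|+C\epsilon .$$

It follows that $|v|\le CK^{2N-1}\beta_j\ll r$, so the orbit cannot leave the domain. With $b=(N+1)(2N+1)+1$, we have shown that

$$|P_t-P_0|\le\sqrt\epsilon K^b\qquad(J_0\in B,\ |t|\le T). \tag{11}$$

### 3.3 Why Only Simple Resonances Matter

Let $\mathcal P$ be the set of vectors $m=(k,l)$ with coprime entries and $k\ne0$, keeping one of each pair $\pm m$. Put

$$b'=b+n+3,\qquad\alpha=\sqrt\epsilon K^{n+3},\qquad\beta=\sqrt\epsilon K^{b'} .$$

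Considering only modes with $0<|m|\le K$, we divide $B$ into disjoint zones.

- In $Z_0$, all $|y_m|\ge\alpha$.
- In $Z_m$, for $m\in\mathcal P$, we have $|y_m|<\alpha$ and $|y_{m'}|\ge\beta$ for all $m'$ not parallel to $m$.
- $Z_*$ is the rest.

We estimate the rescaled increment $\xi=\Delta J/\sqrt\epsilon$ in each zone.

**No resonance, or several.** In $Z_0$ we apply the normal form with $\Lambda=\{0\}$ and divisor bound $y=\min(1,\min_m|y_m(J)|)$. This gives $|\xi|\le C\sqrt\epsilon K/y\le1$. By (a) and Eq. (2), $\int_{Z_0}y^{-2}dJ\le CK^n/\alpha$.

By (b) and (c), $Z_*$ has volume at most $CK^{2n}\alpha\beta=\epsilon K^{O(1)}$, and there $|\xi|\le K^b$. Therefore

$$\int_{Z_0\cup Z_*}(|\xi|^2+|\xi|^p)\,dz\le C\sqrt\epsilon/K. \tag{12}$$

**One resonance.** We need an elementary inequality. Suppose $F(0)=0$, $c\le F''\le C$, and $|F|\le w$ between $0$ and $x$. Then

$$|x|\le\frac{C'w}{\sqrt w+|F'(0)|}. \tag{13}$$

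If $F'(0)^2\le2Cw$, this follows from $cx^2/2\le w+|F'(0)x|$. Otherwise $|F|>w$ at the two points $\pm2w/|F'(0)|$, so $x$ lies between them.

For $J\in Z_m$ we use the normal form with $\Lambda=\mathbb Rm$ and the above $\beta$. By Eq. (11) the orbit stays in its domain. Thus $P'_t-P'_0=\sqrt\epsilon\,x(t)\,m/|k|+\text{negligible}$, with $x(t)$ continuous and $x(0)=0$. Put

$$F(x)=\epsilon^{-1}\big[h(P_0'+\sqrt\epsilon\,xm/|k|)-h(P_0')\big].$$

Then $c\le F''\le C$, and $F'(0)=y_m(J)/(\sqrt\epsilon|k|)+O(K^{1-b'})$.

Along the orbit, Eqs. (10) and (11) show that $g$ differs from the constant $a_0(J)$ by at most $C(e^{-s|m|}+K^{3-2b'})$. Conservation of energy then gives

$$|F(x(t))|\le w_m:=C\big(e^{-s|m|}+K^{3-2b'}\big).$$

Since $K^{1-b'}\ll\sqrt{w_m}$, Eq. (13) yields

$$\xi=x\frac{k}{|k|}+O(K^{1-b'}),\qquad|x|\le\frac{Cw_m}{\sqrt{w_m}+|y_m|/(\sqrt\epsilon|k|)}. \tag{14}$$

In particular, $\xi$ is uniformly bounded on the zones $Z_m$. Their total volume is at most $CK^n\alpha$, so the error term in Eq. (14) has squared norm at most $C\sqrt\epsilon/K$. For the main term, (a) gives

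$$\int_{Z_m}x^2dz\le C\sqrt\epsilon\,w_m^{3/2},\qquad\int_{Z_m\cap\{|y_m|>L\sqrt\epsilon|k|\}}x^2dz\le\frac{C\sqrt\epsilon}{L}. \tag{15}$$

Moreover, $\sum_{L<|m|\le K}w_m^{3/2}\le Ce^{-cL}+C/K$, so the resonances can be summed.

We have thus split $\xi$ into two parts. One has squared norm $O(\sqrt\epsilon/K)$. The other has squared norm $O(\sqrt\epsilon)$, and its direction is fixed by the initial action. For all $|t|,|t'|\le T$, it follows that

$$\|\Delta J\|^2\le C\epsilon^{3/2},\qquad\int|\Delta J(t)\wedge\Delta J(t')|\,dz\le C\epsilon^{3/2}K^{-1/2}. \tag{16}$$

## 4. The Distribution of the Action Increments

### 4.1 The Pendulum of a Resonance

For $m\in\mathcal P$, let $\mathcal S_m=\{y_m=0\}$. To each $J\in\mathcal S_m$ we attach the pendulum

$$\tfrac12\mu_mI^2+V_m(q),\qquad\mu_m=k\cdot H_0''(J)k,\qquad V_m=\sum_{j\ne0}a_{jm}(J)e^{ijq}. \tag{17}$$

Let $I_\tau$ be its momentum at time $\tau$, starting from $(I,q)$.

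We equip $\mathcal S_m$ with the measure $d\sigma_m=\mu_m\delta(y_m)\,dJ$, which is the flux of the vector $k$ through the surface. The function $y_m$ increases strictly along $k$, so each line parallel to $k$ meets $\mathcal S_m$ at most once. Hence $\sigma_m$ has mass at most $C|k|$. In the coordinates $J=J_*+\sqrt\epsilon Ik$, with $J_*\in\mathcal S_m$, the volume element is exactly $\sqrt\epsilon\,d\sigma_m\,dI$.

We call $G(J,\xi)$ *admissible* if it is continuous, vanishes for $J$ outside a compact subset of the interior of $B$, and satisfies $|G|\le C(|\xi|^2+|\xi|^p)$. For such $G$ we define

$$\mathcal M_\tau[G]=\sum_{m\in\mathcal P}\int_{\mathcal S_m}d\sigma_m\int_{\mathbb R}dI\int_0^{2\pi}\frac{dq}{2\pi}\;G\big(J,k(I_\tau-I)\big). \tag{18}$$

For $\tau=\infty$, the integrand is replaced by its time average over the pendulum orbit.

Eq. (13) gives

$$|k||I_\tau-I|\le\frac{Cw}{\sqrt w+|k||I|},\qquad w=Ce^{-s|m|}. \tag{19}$$

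The sum and the integrals in Eq. (18) therefore converge uniformly in $\tau$. The $m$-th term is $O(e^{-3s|m|/2})$.

### 4.2 Phase Mixing

Fix the pendulum and the initial angle $q$. We exclude $I=0$ and those $I$ whose orbit on the cylinder is not periodic. These are finitely many values, since the analytic function $V_m$ has finitely many critical values.

On each remaining interval the frequency $\varpi(I)$ is analytic, and it is not constant. To see this, consider the end of the interval farther from $0$. If that end is infinite, the period tends to zero there. If it is finite, the orbit there is not periodic, and the period tends to infinity.

Thus $\varpi'\ne0$ on an open set of full measure. We call a compact interval $\mathcal I$ in this set *regular*. On it, $I_\tau=\mathcal X(I,\varpi(I)\tau)$, with $\mathcal X$ smooth and $2\pi$-periodic in its second argument.

Suppose that $\varpi_j\to\varpi$ in $C^2(\mathcal I)$ and $\tau_j\to\infty$. Then, for continuous $\Phi$ on $\mathcal I\times\mathbb T$,

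$$\int_{\mathcal I}\Phi(I,\varpi_j(I)\tau_j)\,dI\longrightarrow\int_{\mathcal I}\int_0^{2\pi}\Phi(I,\vartheta)\frac{d\vartheta}{2\pi}\,dI. \tag{20}$$

For trigonometric polynomials in $\vartheta$ with smooth coefficients, this follows from one integration by parts. The general case follows by uniform approximation. Together with Eq. (19), it shows that $\mathcal M_\tau[G]$ is continuous on $[0,\infty]$.

### 4.3 From the True Orbits to the Pendulum

Take any sequence with $\epsilon\to0$ and $0\le t\le T$, along which $\varphi_0$ converges and $\tau=\sqrt\epsilon\,t$ converges in $[0,\infty]$. Fix $m\in\mathcal P$.

For $\sigma_m$-almost every $J_*\in\mathcal S_m\cap B$ there is a $\gamma_*>0$ such that

$$|y_{m'}(J_*)|\ge\gamma_*|m'|^{-n-\zeta-1}\qquad\text{for all } m' \text{ not parallel to } m .$$

If $k'$ is not parallel to $k$, this follows from the Borel–Cantelli lemma, since $\sigma_m\{|y_{m'}|\le x\}\le C_mx$. If $k'$ is parallel to $k$ or zero, pick a component $k_i\ne0$. Then $k_iy_{m'}=(k_il'-k_i'l)\cdot\nu$ on $\mathcal S_m$, and Eq. (2) applies.

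Fix such a point $J_*$ in the interior of $B$, an angle $\theta$, and a regular interval $\mathcal I$ for the limiting value of $q_0=k\cdot\theta+l\cdot\varphi_0$. For small $\epsilon$, the actions $J_*+\sqrt\epsilon Ik$ with $I\in\mathcal I$ lie in $Z_m$.

We apply the normal form at $P_0=(J_*,0)$, with $\Lambda=\mathbb Rm$ and the much larger divisor bound $K^{-n-\zeta-2}$. All the errors in Eq. (10) are now at most $\epsilon K^{O(1)}$.

Start the orbit at $P_0+\sqrt\epsilon Im$. By Eq. (11) it stays in the domain. Its transformed initial data are

$$P_0'=\hat P(I)+\sqrt\epsilon Im,\qquad m\cdot Q_0'=\hat q(I),$$

where $\hat P-P_0$ and $\hat q-q_0$ are analytic in $I$ and of size at most $\epsilon K^{O(1)}$.

Write $P'_t=\hat P+\sqrt\epsilon Xm+\text{negligible}$ and $q=m\cdot Q'$. Up to a negligible forcing, $(X,q)$ evolves in the time $\tau$ under the Hamiltonian

$$h_\epsilon=\frac{h(\hat P+\sqrt\epsilon Xm)-h(\hat P)}{\epsilon}+g(\hat P+\sqrt\epsilon Xm,q)-a_0(J_*). \tag{21}$$

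Since $y_m(J_*)=0$, Taylor's formula gives

$$h_\epsilon=\tfrac12\mu_mX^2+V_m(q)+O(\sqrt\epsilon K^{O(1)}).$$

This holds on fixed complex neighbourhoods in $(X,q,I)$, and hence also for the derivatives.

By the implicit function theorem, the orbit of $h_\epsilon$ through $(I,\hat q(I))$ is periodic. Its frequency $\varpi_\epsilon$ tends to $\varpi$ in $C^2(\mathcal I)$, and its parametrization tends uniformly to $\mathcal X$.

In the action-angle variables of $h_\epsilon$ near this orbit, a forcing of size $\delta$ changes the action by $O(\delta\tau)$ and the angle by $O(\delta\tau+\delta\tau^2)$. Both changes are negligible for $t\le T$. We conclude that

$$\xi=k\big[\mathcal X(I,\varpi_\epsilon(I)\tau)-I\big]+o(1),\qquad\text{uniformly for } I\in\mathcal I. \tag{22}$$

We keep the perturbed frequency $\varpi_\epsilon$ in Eq. (22), because at long times the true orbit is far out of phase with the limiting pendulum. Eq. (20) shows that this phase difference disappears on integration over $I$.

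Thus $\int_{\mathcal I}G(J_*+\sqrt\epsilon Ik,\xi)\,dI$ converges to the corresponding integral in Eq. (18), taken at the limiting value of $\tau$. For a finite limit this follows from Eq. (22) alone, and for an infinite limit from Eqs. (22) and (20).

### 4.4 Summing over the Resonances

On $Z_m$ the function $G(J,\xi)$ is bounded. Finitely many regular intervals cover $[-L,L]$ up to arbitrarily small measure. The convergence of Sec. 4.3 therefore holds for the integral over $|I|\le L$, restricted to $Z_m$.

By bounded convergence we may also integrate over $J_*$ and $\theta$. The angle $q_0$ is uniformly distributed, because $k\neq0$.

By Eqs. (12), (14) and (15), the remaining parts of $\epsilon^{-1/2}\int G\,dz$ are uniformly small. These parts come from $Z_0\cup Z_*$, from large $|m|$, and from $|I|>L$. By Eq. (19), the tails of Eq. (18) are uniformly small as well.

Every sequence of parameters has a subsequence of the kind used in Sec. 4.3, and $\mathcal M_\tau[G]$ is continuous on $[0,\infty]$. We have therefore proved the following.

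**Theorem 1.** *Under assumptions 1–3, for every $p\ge2$ there is a $\kappa>0$, depending only on $N,d,\zeta,p$, such that for every admissible $G$,*

$$\int G\Big(J,\frac{J_t-J}{\sqrt\epsilon}\Big)dz=\sqrt\epsilon\,\Big(\mathcal M_{\sqrt\epsilon t}[G]+o(1)\Big)\qquad\text{as }\epsilon\to0, \tag{23}$$

*uniformly in $\varphi_0$ and in $0\le t\le\exp(\epsilon^{-\kappa/2})$.*

## 5. From the Increments to a Law of Fick's Type

### 5.1 The Transport Tensor

The second moments of Eq. (18) define a symmetric, non-negative tensor supported on the resonance web,

$$\mathcal D(J,\tau)=\sum_{m\in\mathcal P}kk^T\,\mu_m\,\delta(y_m)\,M_m(J,\tau),\qquad M_m=\frac12\int_{\mathbb R}\int_0^{2\pi}(I_\tau-I)^2\,\frac{dq}{2\pi}\,dI. \tag{24}$$

Set $t=\tau/\sqrt\epsilon$ in Eq. (7), let $\epsilon\to0$, and compare with Theorem 1. This gives

$$\int W:\mathcal D(J,\tau)\,dJ=\tau\int W:D_{\rm ql}\,dJ+O(\tau^3)\qquad(\tau\to0). \tag{25}$$

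From now on $p=2$ and $\psi,f_0\in C^2_c(U)$. If $d\ge2$, we also average over the initial phases $\varphi_0$, both in $f$ and in $dz$. This is not needed for $d=1$.

The natural size of the transport is

$$\rho(t)=\min(\epsilon^2t,\ \epsilon^{3/2}).$$

By Eqs. (6) and (16), $\|\Delta J\|^2\le C\rho(t)$ for $1\le t\le T$.

By Eq. (11), used forwards and backwards in time, any orbit that meets the support of $\psi$ or $f_0$ stays in $B$. Liouville's theorem therefore applies to all the integrals below. Writing $\Delta\psi=\psi(J_t)-\psi(J)$, it gives the exact identity

$$\int\psi\,(f-f_0)\,dJ=-\frac12\int\Delta\psi\,\Delta f_0\,dz+\frac12A(t), \tag{26}$$

where

$$A(t)=\int\big[\psi(J_t)f_0(J)-f_0(J_t)\psi(J)\big]dz .$$

### 5.2 The Symmetric Part

Put $W=\nabla\psi\,\nabla f_0^T$. Replacing $\Delta\psi\,\Delta f_0$ by $W:\Delta J\Delta J$ costs at most $C\sqrt\epsilon K^b\rho$, by Eq. (11).

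Fix a small $\tau_0$. For $\tau\ge\tau_0$ we apply Theorem 1, whose error is $o(\epsilon^{3/2})=o(\rho)$. For $\tau\le\tau_0$ we apply Eqs. (7) and (25), whose combined error is $\rho\,(o_t(1)+O(\tau_0^2))$. Since $\tau_0$ is arbitrary,

$$\frac12\int\Delta\psi\,\Delta f_0\,dz=\epsilon^{3/2}\int\nabla\psi\cdot\mathcal D(J,\sqrt\epsilon t)\nabla f_0\,dJ+o(\rho) \tag{27}$$

as $\epsilon\to0$ and $t\to\infty$, with $t\le T$.

### 5.3 Why the Antisymmetric Part Is Negligible

The term $A$ is linear in the increment, so Theorem 1 does not control it. We show that it is bounded and almost additive in time, and then use the doubling argument of Hyers (1941).

Let $t_*=2\pi/|\nu|$ if $d=1$, and $t_*=1$ otherwise. If $t$ is a multiple of $t_*$, the map over time $2t$ is the square of the measure-preserving map over time $t$. For $d\ge2$ these maps act also on $\varphi$. Expanding the product below and using this invariance, we find

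$$2A(t)-A(2t)=\Gamma(t):=\int\big[\Delta\psi(2t)\,\Delta f_0(t)-\Delta\psi(t)\,\Delta f_0(2t)\big]dz. \tag{28}$$

To leading order, the integrand is a bounded multiple of $\Delta J(t)\wedge\Delta J(2t)$. Eqs. (11) and (16) therefore give $|\Gamma|\le C\epsilon^{3/2}K^{-1/2}$.

For $1\le t\le c\epsilon^{-1/2}$ there is a second bound. By Eq. (6) and $|\Delta J|\le C\epsilon t$, we may replace $\Delta\psi$ by $\epsilon\nabla\psi\cdot\Delta_1J$, and likewise $\Delta f_0$, at a cost $O(\epsilon^3t^3)$. The resulting integral vanishes. Indeed, Eq. (5) shows that $\langle\Delta_1J(2t)\,\Delta_1J(t)^T\rangle_\theta$ is a combination of the symmetric matrices $kk^T$. Together, the two bounds give

$$|\Gamma(t)|\le C\epsilon^{3/2}\min(\tau^3,K^{-1/2}). \tag{29}$$

Now let $1\le t\le\exp(\epsilon^{-\kappa/3})$, and choose $i$ with $\epsilon^{-3}\le2^i<2\epsilon^{-3}$. Then $2^it\le T$. Iterating Eq. (28) gives

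$$A(t)=\sum_{j<i}2^{-j-1}\Gamma(2^jt)+2^{-i}A(2^it).$$

The last term is $O(\epsilon^3)$, since $A$ is bounded. The bounds (29) on the terms of the sum decrease geometrically on both sides of $2^j\tau=K^{-1/6}$. Hence

$$|A(t)|\le CK^{-1/3}\epsilon^{3/2}\min(\tau,1)+C\epsilon^3=o(\rho). \tag{30}$$

It remains to treat times that are not multiples of $t_*$. The function $f_0\nabla\psi\cdot\partial_\theta H_1$ has zero integral over $\theta$. By Liouville's theorem,

$$\frac{d}{dt}\int\psi(J_t)f_0(J)\,dz=\epsilon\int(\nabla\psi\cdot\partial_\theta H_1)(J_t,Q_t)\,\Delta f_0\,dz=O(\epsilon\sqrt\rho).$$

The same holds with $\psi$ and $f_0$ exchanged. Moving $t$ to the preceding multiple of $t_*$ therefore changes $A$ by at most $C(t^{-1/2}+\epsilon^{1/4})\rho$.

Combining this with Eqs. (26), (27) and (30), we arrive at the main result.

**Theorem 2.** *Under assumptions 1–3, let $\psi,f_0\in C_c^2(U)$. If $d\geq2$, let $f$ be averaged also over $\varphi_0$. There is a $\kappa>0$, depending only on $N,d,\zeta$, such that*

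$$\int\psi\,\big[f(J,t)-f_0\big]dJ=-\epsilon^{3/2}\int\nabla\psi\cdot\mathcal D(J,\sqrt\epsilon\,t)\,\nabla f_0\,dJ+o\big(\min(\epsilon^2t,\epsilon^{3/2})\big) \tag{31}$$

*as $\epsilon\to0$ and $t\to\infty$, uniformly for $t\le\exp(\epsilon^{-\kappa/3})$.*

In the sense of distributions, Eq. (31) reads

$$f(J,t)-f_0\simeq\epsilon^{3/2}\,\nabla\cdot\big[\mathcal D(J,\sqrt\epsilon\,t)\,\nabla f_0\big].$$

The Fick form, which Vlahos et al. (2008) found at second order, thus survives trapping. No time-reversal symmetry is required.

## 6. Applications

### 6.1 The Quasilinear Range and the Saturation Level

For $1\ll t\ll\epsilon^{-1/2}$, Eq. (25) reduces Theorem 2 to $f-f_0\simeq\epsilon^2t\,\nabla\cdot(D_{\rm ql}\nabla f_0)$. This proves Eq. (4) in the whole of that range.

For $t\gg\epsilon^{-1/2}$, the tensor tends to $\mathcal D(J,\infty)$. If $\bar I$ is the time average of $I_\tau$, then $M_m(J,\infty)=\iint(I-\bar I)^2\,dI\,dq/2\pi$.

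To evaluate this, put $Y(q)=\max V_m-V_m(q)$, and let $\langle\cdot\rangle$ denote the average over $q$. In the trapped region $\mu_mI^2<2Y$ we have $\bar I=0$. A passing orbit with energy $u$ above the separatrix has

$$|I|=\sqrt{2(u+Y)/\mu_m},\qquad|\bar I|=\langle|I|^{-1}\rangle^{-1}.$$

Using $dI\,dq=du\,d\tau$ for the passing orbits, we obtain

$$M_m(J,\infty)=\Big(\frac2{\mu_m}\Big)^{3/2}\left\{\frac23\langle Y^{3/2}\rangle+\int_0^\infty\Big[\langle(u+Y)^{1/2}\rangle-\frac1{\langle(u+Y)^{-1/2}\rangle}\Big]du\right\}. \tag{32}$$

The integrand is non-negative by the Cauchy–Schwarz inequality, so $M_m(J,\infty)>0$ whenever $V_m$ is not constant.

Now take $\psi=f_0$, and suppose that the quasilinear prediction is non-zero. For $\epsilon^{-1/2}\ll t\le\exp(\epsilon^{-\kappa/3})$, it exceeds the true change by a factor of order $\sqrt\epsilon\,t$. The time scale $\epsilon^{-1/2}$ is therefore sharp.

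### 6.2 Higher Moments and the Cauchy Tail

Let $f_0$ be a probability density. For every $p\ge2$, Theorem 1 gives

$$\int f_0\,|\Delta J|^p\,dz=\epsilon^{(p+1)/2}\Big(\mathcal M_{\sqrt\epsilon t}\big[f_0|\xi|^p\big]+o(1)\Big).$$

When a resonance acts on the ensemble, the saturated root-mean-square displacement is of exact order $\epsilon^{3/4}$. The kurtosis is of order $\epsilon^{-1/2}$, so the increments are far from Gaussian.

In the saturated stage, the probability that $|\Delta J|>\lambda\sqrt\epsilon$ is $\sqrt\epsilon\,(\mathcal N(\lambda)+o(1))$ at every continuity point of

$$\mathcal N(\lambda)=\mathcal M_\infty[f_0\mathbf 1_{|\xi|>\lambda}].$$

By Eq. (19), $\mathcal N$ vanishes for large $\lambda$.

For small $\lambda$, substitute $I=v/\lambda$. As $\lambda\to0$, the final pendulum angle $q'$ becomes uniformly distributed. Conservation of energy gives

$$I_\tau-I=\frac{2[V_m(q)-V_m(q')]}{\mu_m(I_\tau+I)} .$$

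In the limit, the event $|\xi|>\lambda$ thus becomes $|v|<|k||V_m(q)-V_m(q')|/\mu_m$. Eq. (19) restricts $v$ to $|v|\le Ce^{-s|m|}/|k|$, so dominated convergence applies:

$$\lim_{\lambda\to0}\lambda\,\mathcal N(\lambda)=\sum_{m\in\mathcal P}\int_{\mathcal S_m}f_0\,\frac{2|k|}{\mu_m}\,\big\langle|V_m(q)-V_m(q')|\big\rangle_{q,q'}\,d\sigma_m. \tag{33}$$

The limiting law of the increments has the tail of a Lévy distribution of index one, truncated at the width of the resonances. Here such a tail follows from Hamilton's equations, whereas a random walk model has to postulate it.

### 6.3 A System That Does Not Saturate

Convexity cannot be replaced by mere invertibility of $H_0''$. In the classical example of Nekhoroshev (1977), which we write as

$$H=\tfrac12(J_1^2-J_2^2)+\epsilon\cos(\theta_1+\theta_2),\qquad J\in\mathbb R^2,$$

the resonant frequency $J_1-J_2$ is conserved. Hence $\Delta J=\epsilon\Delta_1J$ exactly, and the mean square displacement grows like $\epsilon^2t$ for all time.

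## 7. Other Approaches to Action Transport

Kominis (2008) and Kominis, Ram & Hizanidis (2010) carry the perturbation scheme to higher order and obtain a formal hierarchy of evolution equations. The leading saturated term found here is proportional to $\epsilon^{3/2}$, so it is not a term of a power series in $\epsilon$.

O'Neil (1965) solves the pendulum problem for one wave, and the idea of saturation by phase mixing is his. Tremaine & Weinberg (1984) and Chiba & Schönrich (2022) apply it, resonance by resonance, to galactic bars. Hamilton, Modak & Winter-Granic (2026) distinguish quasilinear and trapping regimes in galactic discs and find non-Gaussian steps in the latter. These works adopt the isolated pendulum as an approximation. Theorems 1 and 2 prove that the sum of the pendulum contributions is the leading term for the full Hamiltonian, long after the individual orbits have ceased to follow the limiting pendulum.

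Pöschel (1993) and Bounemoura (2016) bound the displacement of every orbit over exponentially long times. Medvedev, Neishtadt & Treschev (2015) and Biasco & Chierchia (2023) construct invariant tori inside simple resonances. These results concern stability and the measure of tori, and do not compute the transport.

Liu & Li (2026) bound ensemble averages over exponentially long times, which is the closest rigorous result known to us. The resonant region enters their estimate through its total probability, which is at least of order $\sqrt\epsilon$ when the ensemble straddles a resonance. For observables of the actions, Theorem 2 lowers this to the exact order $\epsilon^{3/2}$ and identifies the coefficient.

Kesten & Papanicolaou (1980) prove a genuine diffusion limit for random, mixing force fields. The perturbation (1) is coherent and lies outside that setting.

## 8. Summary and Discussion

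For a convex integrable system under a weak, coherent, analytic perturbation, the quasilinear formula is correct for $1\ll t\ll\epsilon^{-1/2}$ and fails beyond that scale. The law (31) contains it and remains valid for exponentially long times. Its tensor is a convergent sum over all simple resonances, and the regions where resonances overlap contribute only at higher order. The same pendulum construction gives the non-Gaussian distribution of the increments.

The results have three limitations. We have not optimized $\kappa$ or obtained a rate for the $o(1)$ terms. With two or more forcing frequencies, Theorem 2 uses an average over the initial forcing phases, although Theorem 1 does not. Finally, nothing is claimed beyond the exponential time scale, where Arnold diffusion may contribute.
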